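\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gproj}{Gproj}
\DeclareMathOperator{\GProj}{GProj}
\DeclareMathOperator{\GInj}{GInj}
\DeclareMathOperator{\gp}{GP}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Prj}{Proj}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\mod}{\operatorname{mod}}
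\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\uGProj}{\underline{\GProj}\,}
\newcommand{\uGproj}{\underline{\Gproj}\,}
\newcommand{\umod}{\underline{\mod}\,}
\newcommand{\Db}[1]{\mathbf D^{\mathrm b}(\mod #1)}
\newcommand{\Dsg}{\mathbf D_{\mathrm{sg}}}
\newcommand{\K}{\mathbf K}
\newcommand{\Kac}[1]{\mathbf K_{\mathrm{ac}}(\Inj #1)}
\newcommand{\Ktac}{\mathbf K_{\mathrm{tac}}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\bi}{\mathbf i}
\newcommand{\bt}{\mathbf t}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Aop}{A^{\mathrm{op}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gam}{\varGamma}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}

\title{Local duality beyond Gorenstein algebras}
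\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local duality is investigated for an algebra that is finite over a commutative noetherian ring with a dualising complex. It is proved that the stable category of Gorenstein projective modules satisfies local duality, with a global Serre functor, if and only if the algebra is virtually Gorenstein. This determines the exact range of a theorem of Iyengar and Krause. When the base ring is also quasi-excellent and of finite dimension, the categories of acyclic complexes of injective left and right modules both satisfy local duality if and only if Tate cohomology is finitely generated on both sides. Without a dualising complex, local duality can fail even for an Iwanaga-Gorenstein algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns duality in stable categories of modules over an algebra $A$ that is finite over a commutative noetherian ring $R$. The subject begins with Auslander~\cite{Au} and Buchweitz~\cite{Bu}, who found Serre duality for maximal Cohen-Macaulay modules over Gorenstein algebras with isolated singularities. Iyama and Wemyss~\cite{IW} treated singular loci of dimension one. For arbitrary singular loci, Iyengar and Krause~\cite[Theorems~1.2 and 9.1]{IK} proved an analogue of Grothendieck's local duality. They assume that $A$ is a \emph{Gorenstein $R$-algebra}: it is projective over $R$, and each $A_\fp$ has finite self-injective dimension on both sides. Their theorem provides a formula at each prime of $R$, together with a single auto-equivalence that governs all these formulas. They leave open whether such a duality forces $A$ to be Gorenstein~\cite[\S9]{IK}.

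Our aim is to find all algebras for which their conclusion holds. We first give that conclusion a name. Let $\cT$ be a compactly generated $R$-linear triangulated category and $\cT^{\mathrm c}$ its subcategory of compact objects. For $\fp\in\Spec R$ we write $I(\fp)$ for the injective hull of $R/\fp$ and $\gam_\fp$ for the local cohomology functor on $\cT$ from \cite{BIK1}.

\begin{definition}
The category $\cT$ \emph{satisfies local duality} if there is an $R$-linear triangle auto-equivalence $F$ of $\cT^{\mathrm c}$, called a \emph{global Serre functor}, such that for each $\fp\in\Spec R$ there are an integer $d(\fp)$ and isomorphisms
\[
\Hom_R(\Hom_\cT(X,Y),I(\fp))\cong\Hom_\cT(Y,\Sigma^{d(\fp)}\gam_\fp FX)\,,
\]
natural in $X\in\cT^{\mathrm c}$ and $Y\in\cT$.
\end{definition}

This is the Gorenstein property of \cite{BIKP}, except that, as in \cite[Theorem~1.2]{IK}, it is imposed at all primes and not only at those in the support of $\cT$.

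Write $\GProj A$ and $\GInj A$ for the classes of Gorenstein projective (G-projective) and Gorenstein injective modules, and $\Gproj A$ for the finitely generated G-projectives. Following Beligiannis and Reiten~\cite{BR}, the algebra $A$ is \emph{virtually Gorenstein} if $(\GProj A)^\perp={}^\perp(\GInj A)$, where orthogonality refers to $\Ext^{\ge1}_A$. By a \emph{dualising complex} we mean an object of $\Db R$ that is dualising at each prime; the Krull dimension of $R$ may be infinite.

\begin{theorem}\label{thm:A}
Let $R$ be a commutative noetherian ring with a dualising complex $D$, let $A$ be a finite $R$-algebra, and set $\omega=\RHom_R(A,D)$. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The stable category $\uGProj A$ satisfies local duality.
\item The morphisms between any two compact objects of $\uGProj A$ form a finitely generated $R$-module.
\item As a thick subcategory, $\Db A$ is generated by $\Gproj A$ and $\omega$.
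\item The algebra $A$ is virtually Gorenstein.
\end{enumerate}
When they hold, $\uGProj A$ has an auto-equivalence $S$, given on finitely generated modules by the G-projective approximation $\gp(\omega\lotimes_A-)$. For $M\in\Gproj A$, $N\in\GProj A$, and $\fp\in\Spec R$ there are then natural isomorphisms
\[
\Hom_R(\tExt^i_A(M,N),I(\fp))\cong\tExt_A^{d(\fp)-i}(N,\gam_\fp S(M))\,,
\]
where $d(\fp)+1$ is the degree in which $\RHom_{R_\fp}(k(\fp),D_\fp)$ has cohomology.
\end{theorem}

For a Gorenstein $R$-algebra one may assume that $R$ is Gorenstein and take $D=R$; see \cite[\S4]{IK}. Condition (4) holds by \cite[Theorem~A.1]{IK}, and one recovers \cite[Theorem~1.2]{IK}. The class of algebras in Theorem~\ref{thm:A} is considerably larger. Projectivity over $R$ plays no part, and every $A_\fp$ may have infinite self-injective dimension on both sides; see Example~\ref{ex:Nak}.

For Gorenstein algebras $\uGProj A$ is equivalent to $\Kac A$, the homotopy category of acyclic complexes of injective modules. The compact objects of the latter form the singularity category $\Dsg(A)$, up to direct summands. In general the two categories differ, and the question in \cite[\S9]{IK} is posed for $\Kac A$. Here too the obstruction to duality is a finiteness condition.

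\begin{theorem}\label{thm:B}
Let $R$ be a quasi-excellent ring of finite Krull dimension with a dualising complex, and let $A$ be a finite $R$-algebra. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item Both $\Kac A$ and $\Kac{\Aop}$ satisfy local duality.
\item All $R$-modules of morphisms in $\Dsg(A)$ and in $\Dsg(\Aop)$ are finitely generated.
\end{enumerate}
\end{theorem}

The hypothesis on $R$ holds for complete local rings, and for rings essentially of finite type over a field or over $\mathbb Z$. Example~\ref{ex:Nak} satisfies (2), so local duality for $\Kac A$ does not characterise Gorenstein algebras. We do not know whether local duality for $\Kac A$ alone implies (2), or whether quasi-excellence is needed.

One would like to dispense with the dualising complex, at least for Iwanaga-Gorenstein algebras. This is impossible in either theorem: Theorem~\ref{thm:C} provides an Iwanaga-Gorenstein ring, finite over its noetherian centre, that has no global Serre functor for any choice of $R$.

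For artinian $R$, Theorem~\ref{thm:A} is essentially contained in the work of Beligiannis~\cite{Be} and of Beligiannis and Krause~\cite{BK}. Their arguments use that all modules have filtrations of bounded length with semisimple factors. In greater generality, Oppermann, Psaroudakis, and Stai~\cite{OPS} describe the objects of $\uGProj A$ and $\Kac A$ that represent duals of the functors $\Hom(X,-)$ with $X$ compact. Such objects always exist. What is at stake here is whether they are the local cohomologies of one compact object, and whether that object depends on $X$ through an equivalence.

Here is the strategy. Section~\ref{se:Matlis} shows that local duality forces finiteness at each maximal ideal, and that the duality formula holds for finitely generated G-projectives, in the category of totally acyclic complexes of injectives, over every finite algebra. The main work is to show that finiteness produces enough finitely generated G-projectives. In Section~\ref{se:gen} they are constructed over a completion of $R$ by Matlis duality, brought back by the descent result of Section~\ref{se:bc}, and then spread out over $\Spec R$. Theorem~\ref{thm:A} follows in Section~\ref{se:GP}. In the setting of Theorem~\ref{thm:B} the functor $\omega\lotimes_A-$ need not preserve bounded complexes, and the Serre functor is obtained in Section~\ref{se:ac} from a representability argument. There we draw on ideas of Bondal and Van den Bergh~\cite{BV}, and of Iyengar and Takahashi~\cite{IT}. The general framework is that of \cite{IK06,IK,Kr}.

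\section{Totally acyclic complexes}

Throughout, $R$ is a commutative noetherian ring and $A$ is an $R$-algebra that is finitely generated as an $R$-module. Modules are left modules, and $(-)^*=\Hom_A(-,A)$. Brutal truncations of a complex $X$ are denoted $X^{\le n}$ and $X^{\ge n}$. In a triangulated category, $\Hom^*(X,Y)$ stands for the collection of all $\Hom(X,\Sigma^nY)$. An $R$-linear category is \emph{Hom-finite} if its modules of morphisms are finitely generated, and \emph{locally Hom-finite} if they become so after localisation at each maximal ideal.

\subsection*{Dualising complexes}
Except in Theorem~\ref{thm:C}, we fix a dualising complex $D$ for $R$ and identify it with its minimal injective resolution. Thus $D$ is bounded below, and each $I(\fp)$ occurs in it exactly once, in a degree that we denote $h(\fp)$. The functor $(-)^\dagger=\Hom_R(-,D)$ is a duality on $\Db R$. In infinite Krull dimension this is due to Gabber; see \cite[Lemma~3.1.5]{Co} and \cite[\S6.2]{AIL}. It follows that $(-)^\dagger$ is a duality between $\Db A$ and $\Db{\Aop}$. It interchanges $A$ and $\omega=A^\dagger$, which is a complex of bimodules that are injective on either side.

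\subsection*{Complexes of injectives}
The homotopy category $\K(\Inj A)$ is compactly generated, and taking injective resolutions $N\mapsto\bi N$ identifies $\Db A$ with its compact objects. For $N$ bounded below and $X\in\K(\Inj A)$ one has $\Hom_\K(\bi N,X)\cong\Hom_\K(N,X)$. See \cite[\S2]{Kr} for these facts.

The complex $\gam_\fp X$ is the $\fp$-power torsion subcomplex of $X_\fp$; see \cite[\S7]{IK}. The local-to-global principle, \cite[Theorem~3.1]{BIK2} together with \cite[Theorem~6.9]{St}, gives an equality of localising subcategories
\begin{equation}\label{eq:lg}
\Loc(X)=\Loc(\gam_\fp X\mid\fp\in\Spec R)\,.
\end{equation}

A complex $X$ over an additive category $\mathcal A$ is \emph{totally acyclic} if $\Hom(W,X)$ and $\Hom(X,W)$ are acyclic for all $W\in\mathcal A$. These complexes form the category $\Ktac(\mathcal A)$.

\begin{lemma}\label{le:tac}
In $\K(\Inj A)$ one has $\Loc(\omega)=\Loc(\Inj A)$. A complex $X$ of injective modules is totally acyclic if and only if $\Hom^*_\K(\bi A\oplus\omega,X)=0$.
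\end{lemma}

\begin{proof}
One has $\gam_\fp\omega=\Sigma^{-h(\fp)}\Hom_R(A,I(\fp))$, and every injective $A$-module is a summand of a direct sum of modules $\Hom_R(A,I(\fp))$. So the first assertion follows from \eqref{eq:lg}. It implies the second, since $\Hom^*_\K(\bi A,X)=H^*(X)$.
\end{proof}

We can now apply Neeman's localisation theorem \cite[\S2]{Ne1}. The category $\Ktac(\Inj A)$ is compactly generated, and its inclusion into $\K(\Inj A)$ has a left adjoint $\bt$ with kernel $\Loc(\bi A\oplus\omega)$. Any morphism from a compact object into this kernel factors through $\Thick(\bi A\oplus\omega)$. We abbreviate $\bt\bi N$ to $\bt N$ and set
\[
\bQ(A)=\Db A/\Thick(A\oplus\omega)\,.
\]
Then $\bt$ embeds $\bQ(A)$ fully faithfully into $\Ktac(\Inj A)^{\mathrm c}$, and each compact object is a retract of one in the image. By \eqref{eq:lg}, the local cohomology functors on $\Ktac(\Inj A)$ are the restrictions of those on $\K(\Inj A)$. Note that $(-)^\dagger$ induces a duality between $\bQ(A)$ and $\bQ(\Aop)$.

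The next result is from \cite{IK06} when $R$ has finite dimension.

\begin{proposition}\label{pr:equiv}
The functor $\omega\otimes_A-\colon\K(\Prj A)\to\K(\Inj A)$ is an equivalence, and it restricts to an equivalence $\Ktac(\Prj A)\to\Ktac(\Inj A)$.
\end{proposition}

\begin{proof}
The category $\K(\Prj A)$ is compactly generated, and its compact objects are the complexes $Q^*$, where $Q$ is a resolution of an object of $\Db{\Aop}$ by finitely generated projectives \cite{Jo,Ne2}. Since $\omega\otimes_AQ^*\cong Q^\dagger$, our functor is an equivalence on compact objects. It preserves direct sums, so it is an equivalence.

Set $Y=\omega\otimes_AX$ for $X\in\K(\Prj A)$. By the equivalence, $X$ is totally acyclic if and only if $\Hom_\K^*(\omega,Y)=0$ and the complex $\Hom_A(Y,\omega^{(\Lambda)})\cong\Hom_R(Y,D^{(\Lambda)})$ is acyclic for each set $\Lambda$. The last condition holds when $Y$ is acyclic. Conversely, assume it holds, and let $\fm$ be a maximal ideal. The stable Koszul complex on generators of $\fm$ has a bounded free resolution, and its tensor product with $D$ is a shift of $I(\fm)$ in the derived category. Thus $\Hom_R(Y,I(\fm))$ is acyclic for each $\fm$, so $Y$ is acyclic. Now apply Lemma~\ref{le:tac}.
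\end{proof}

Taking the cokernel of $P^{-1}\to P^0$ is an equivalence $\Ktac(\Prj A)\to\uGProj A$. If $G$ is this cokernel, we call $P$ a \emph{complete resolution} of $G$, and set $\tExt^i_A(G,N)=H^i\Hom_A(P,N)$ for bounded complexes $N$. When $G$ is finitely generated, we choose $P$ degreewise finitely generated.

\section{Matlis lifts and the Nakayama functor}\label{se:Matlis}

Let $\cT$ be a compactly generated $R$-linear triangulated category. For $X\in\cT^{\mathrm c}$, Brown representability gives an object $T_\fp X$, the \emph{Matlis lift}, such that
\[
\Hom_R(\Hom_\cT(X,-),I(\fp))\cong\Hom_\cT(-,T_\fp X)\,.
\]
Local duality means that $T_\fp\cong\Sigma^{d(\fp)}\gam_\fp F$.

\subsection*{Finiteness is necessary}
The use of double duals below is borrowed from the proof of \cite[Theorem~9.8]{IK}.

\begin{proposition}\label{pr:necessary}
If $\cT$ satisfies local duality, then $\cT^{\mathrm c}$ is locally Hom-finite.
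\end{proposition}

\begin{proof}
Fix a maximal ideal $\fm=(x_1,\dots,x_c)$ and set $(-)^\vee=\Hom_R(-,I(\fm))$. Let $H=\Hom_\cT(X,Y)$ with $X,Y$ compact. By local duality $H^\vee$ is $\fm$-power torsion, and its socle is $(H/\fm H)^\vee$. If $H/\fm H$ has finite length, then $H^\vee$ is therefore artinian, and so $H_\fm$ is noetherian.

Suppose first that a power of $\fm$ annihilates $X$ and $Y$. Then $\gam_\fm$ fixes $FX$ and $FY$, and two applications of local duality give $H^{\vee\vee}\cong\Hom_\cT(FX,FY)\cong H$. The vector space $H/\fm H$ is thus isomorphic to its double dual, so it has finite dimension.

In general, set $X_0=X$ and let $X_i$ be the cone of $x_i$ acting on $X_{i-1}$; define $Y_j$ likewise. A power of $\fm$ annihilates $X_c$ and $Y_c$. The cokernel of $x_j$ on $\Hom^*_\cT(X_i,Y_{j-1})$ embeds into $\Hom^*_\cT(X_i,Y_j)$, and so does, up to a shift, the cokernel of $x_i$ on $\Hom^*_\cT(X_{i-1},Y_j)$. Using the first paragraph, descending induction on $i+j$ shows that $\Hom^*_\cT(X_i,Y_j)_\fm$ is finitely generated in each degree.
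\end{proof}

\subsection*{Finitely generated G-projectives}
Fix $G\in\Gproj A$ with complete resolution $P$. For any complex $X$, the map $P\to G$ induces a natural morphism
\[
\theta_X\colon\Hom_A(G,X)\lra P^*\otimes_AX\,.
\]

\begin{lemma}\label{le:theta}
The map $\theta_X$ is a quasi-isomorphism for $X\in\Kac A$. For each bounded complex $N$ of $A$-modules there is a natural isomorphism
\[
\tExt^0_A(G,N)\cong\Hom_\K(\bt G,\bt N)\,.
\]
When $N$ is a module, it takes the class of $f\colon G\to N$ to $\bt f$.
\end{lemma}

\begin{proof}
The map $\Hom_A(G,X)\to(P^{\le0})^*\otimes_AX$ is a quasi-isomorphism when $X$ is a bounded below complex of injectives. Passing to the union of the $X^{\ge-n}$, it is one for any complex of injectives. The quotient of $P^*$ by $(P^{\le0})^*$ is a bounded above complex of projectives, so tensoring with it preserves acyclicity. This proves the first assertion.

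The complex $P^*\otimes_AZ$ is acyclic when $Z$ is $A$ or an injective module. It is also acyclic when $Z$ is bounded below and acyclic, for then $Z$ is a union of bounded acyclic subcomplexes. By Lemma~\ref{le:tac}, it is therefore acyclic for $Z$ in the kernel of $\bt$. Hence $P^*\otimes_A-$ takes both maps $N\to\bi N\to\bt N$ to quasi-isomorphisms, and
\[
\tExt^0_A(G,N)\cong H^0(P^*\otimes_A\bt N)\cong\Hom_\K(G,\bt N)\cong\Hom_\K(\bt G,\bt N)\,.
\]
The last assertion follows from the naturality of $\theta$.
\end{proof}

In particular, $\uGproj A\to\bQ(A)$ is fully faithful, and $\Hom_{\bQ(A)}(G,N)$ is finitely generated for all $N$. We write $\bG(A)$ for the thick subcategory of $\bQ(A)$ consisting of the retracts of finitely generated G-projectives.

Set $\nu G=(G^*)^\dagger$. This is an object of $\Db A$.

\begin{proposition}\label{pr:lift}
One has $\nu G\cong\omega\lotimes_AG$ in the derived category. In $\Ktac(\Inj A)$ there are isomorphisms, natural in $G$,
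\[
\omega\otimes_AP\cong\Sigma^{-1}\bt\nu G\qquad\text{and}\qquad
T_\fp(\bt G)\cong\Hom_R(P^*,I(\fp))\cong\Sigma^{h(\fp)-1}\gam_\fp\bt\nu G\,.
\]
\end{proposition}

\begin{proof}
Consider the exact triangle
\[
\omega\otimes_AP^{\ge1}\lra\omega\otimes_AP\lra\omega\otimes_AP^{\le0}\lra\,.
\]
Since $(P^{\ge1})^*$ resolves $\Sigma G^*$, the first term is an injective resolution of $\Sigma^{-1}\nu G$. The second term is totally acyclic by Proposition~\ref{pr:equiv}. The third represents $\omega\lotimes_AG$ and lies in $\Loc(\omega)$. This gives the first two isomorphisms. Next,
\[
\Hom_R(P^*,I(\fp))\cong\Hom_R(A,I(\fp))\otimes_AP\cong\Sigma^{h(\fp)}\gam_\fp(\omega\otimes_AP)\,.
\]
So this complex is totally acyclic. It is the Matlis lift of $\bt G$, because for totally acyclic $X$, adjunction and Lemma~\ref{le:theta} give
\begin{align*}
\Hom_\K(X,\Hom_R(P^*,I(\fp)))&\cong\Hom_R(H^0(P^*\otimes_AX),I(\fp))\\
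&\cong\Hom_R(\Hom_\K(\bt G,X),I(\fp))\,.\qedhere
\end{align*}
\end{proof}

\section{Base change and descent}\label{se:bc}

In this section $R\to R'$ is a flat homomorphism of noetherian rings such that $R'\otimes_RD$ is dualising. This covers localisations, finite products of localisations, and the completion of a local ring. We write $(-)'$ for $R'\otimes_R-$. This functor preserves finitely generated G-projectives, commutes with $\nu$, and induces a functor $\bQ(A)\to\bQ(A')$.

\begin{lemma}\label{le:bc}
Let $M$ be in $\bQ(A)$.
\begin{enumerate}[\quad\rm(1)]
\item For $N\in\bQ(A)$ one has $R'\otimes_R\Hom_{\bQ(A)}(M,N)\cong\Hom_{\bQ(A')}(M',N')$.
\item Any morphism $M'\to H$ in $\bQ(A')$ with $H\in\mod A'$ has the form $\iota\xi'$, where $N\in\mod A$, the morphism $\xi\colon M\to N$ is in $\bQ(A)$, and $\iota\colon N'\to H$ is $A'$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\in\Db{A'}$ consider the filtered colimit
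\[
E(Y)=\colim_s\Hom_{\Db{A'}}(M_1',Y)
\]
over all morphisms $s\colon M_1\to M$ in $\Db A$ with cone in $\Thick(A\oplus\omega)$. The functor $E$ is homological, and flat base change gives $E(N')\cong R'\otimes_R\Hom_{\bQ(A)}(M,N)$. Thus $E$ vanishes on $\mathcal W=\Thick(A'\oplus\omega')$.

It follows that the canonical map $E(Y)\to\Hom_{\bQ(A')}(M',Y)$ is bijective. It is injective because a morphism that vanishes in $\bQ(A')$ factors through $\mathcal W$. It is surjective because for any $u\colon Z\to M'$ with cone in $\mathcal W$ the map $E(u)$ is bijective, so that some $s'$ factors through $u$. This proves (1).

A morphism as in (2) is thus represented by an $A$-linear chain map $M_1\to H$, where $M_1$ consists of finitely generated projectives. Let $N$ be its image.
\end{proof}

\begin{proposition}\label{pr:descent}
Suppose $R\to R'$ is faithfully flat and $M\in\bQ(A)$. If $M'$ is in $\bG(A')$, then $M$ is in $\bG(A)$.
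\end{proposition}

\begin{proof}
Choose a split monomorphism $M'\to H$ with $H\in\Gproj A'$, and write it as $\iota\xi'$ with $\xi\colon M\to N$ as in Lemma~\ref{le:bc}. Then $\xi'$ is a split monomorphism. By faithful flatness $\Hom_{\bQ(A)}(\xi,M)$ is surjective, so $\xi$ is one as well.

Let $Y$ be in $\mod A$. Each morphism $M'\to Y'$ in $\bQ(A')$ has the form $\beta\iota\xi'$, and $\beta\colon H\to Y'$ can be taken $A'$-linear by Lemma~\ref{le:theta}. By faithful flatness again, the map
\begin{equation}\label{eq:onto}
\Hom_A(N,Y)\lra\Hom_{\bQ(A)}(M,Y)\,,\qquad\psi\mapsto\psi\xi\,,
\end{equation}
is surjective. Let $J\subseteq\End_A(N)$ be its kernel for $Y=N$.

\begin{claim}
There is an $e\in\End_A(N)$ with $1-e\in J$ and $Je=0$ in $\umod A$.

\smallskip

Let the components of $\phi\colon N\to N^n$ generate the $R$-module $J$. Add a free summand to the source to make $\phi$ surjective, and let $j\colon Y\to N$ be the map from the resulting kernel. Then $\phi j=0$ in $\umod A$, and $j,\phi$ are part of an exact triangle in $\bQ(A)$. Since $\phi\xi=0$, the morphism $\xi$ factors through $j$. By \eqref{eq:onto} one has $\xi=j\psi\xi$ for some $\psi\colon N\to Y$. Take $e=j\psi$.
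\end{claim}

In particular $e$ is idempotent in $\umod A$. Writing $\xi'=\beta\iota\xi'$, we get $1-\beta\iota\in J'$. So $e'=\beta\iota e'$ in $\umod A'$, and $e'$ factors stably through $H$.

Let $G$ be the kernel of $1-e$, made surjective as before. There is a sequence
\[
\Omega N\xrightarrow{\ 1-\Omega e\ }\Omega N\xrightarrow{\ a\ }G\xrightarrow{\ b\ }N\xrightarrow{\ 1-e\ }N
\]
in $\umod A$ in which each map is a weak kernel of the next. Thus $e=bu$ for some $u$. As $b(1-ub)=0$, one has $1-ub=av$ for some $v$. Therefore
\[
1_G=ub+av=u\,e\,b+a\,(\Omega e)\,v\qquad\text{in }\umod A\,.
\]
Hence $G'$ is stably a retract of $H\oplus\Omega H$, so it is G-projective. For a finitely generated module $G$, being G-projective means that $G$ is reflexive and $\Ext^{\ge1}(G,A)=0=\Ext^{\ge1}(G^*,A)$. These conditions descend along $R\to R'$, so $G$ is in $\Gproj A$. Finally $(1-e)\xi=0$, so the split monomorphism $\xi$ factors through $G$.
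\end{proof}

\section{Generation by finitely generated Gorenstein projectives}\label{se:gen}

The result below is the main step towards Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:gen}
If $\bQ(A)$ is locally Hom-finite, then $\bG(A)=\bQ(A)$.
\end{theorem}

The proof is at the end of the section. We treat local rings first.

\subsection*{The local case}

\begin{lemma}\label{le:complete}
Let $(R,\fm)$ be a complete local ring. Let $M\in\bQ(A)$ be such that $\Hom^*_{\bQ(A)}(M,Y)$ has finite length in each degree for every simple module $Y$. Then there is a morphism $\eta\colon G\to M$ in $\bQ(A)$, with $G\in\Gproj A$, such that $\Hom_{\bQ(A)}(\eta,Y)$ is bijective for all $Y$ with cohomology of finite length.
\end{lemma}

\begin{proof}
Set $(-)^\vee=\Hom_R(-,I(\fm))$ and $T=T_\fm(\bt M)$. The complex $\gam_\fm T$ is the direct sum of a contractible complex and a complex $X$ in which each $Z^n(X)\subseteq X^n$ is essential \cite[Appendix~B]{Kr}. For $Y$ simple one has $\Hom_A(Y,\gam_\fm T)=\Hom_A(Y,T)$. Hence $X\to T$ induces an isomorphism
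\begin{equation}\label{eq:XT}
\Hom_\K(\bt Y,X)\cong\Hom_\K(\bt Y,T)\cong\Hom_{\bQ(A)}(M,Y)^\vee
\end{equation}
for all $Y$ with cohomology of finite length.

For $Y$ simple the differential of $\Hom_A(Y,X)$ is zero. So \eqref{eq:XT} shows that each $X^n$ has a socle of finite length. Being injective and $\fm$-power torsion, $X^n$ is a summand of a finite direct sum of copies of $A^\vee$. By Matlis duality $X\cong(P^*)^\vee$ for a complex $P$ of finitely generated projective $A$-modules. As $X$ is totally acyclic, both $P^*$ and $P\cong\Hom_A(A^\vee,X)$ are acyclic. Thus $P$ is a complete resolution of some $G\in\Gproj A$, and $X\cong T_\fm(\bt G)$ by Proposition~\ref{pr:lift}.

The morphism $X\to T$ now gives the middle one of the following natural transformations of functors on $\bQ(A)$:
\[
\Hom(M,-)\lra\Hom(M,-)^{\vee\vee}\lra\Hom(G,-)^{\vee\vee}\cong\Hom(G,-)\,.
\]
The last isomorphism holds because $\Hom(G,-)$ has finitely generated values. By Yoneda's lemma the composite is induced by a morphism $\eta$. It has the stated property, by \eqref{eq:XT} and the hypothesis on $M$.
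\end{proof}

In the next proof we do not know that $\bQ(\wh A)$ is Hom-finite. We compensate for this by applying Proposition~\ref{pr:lift} at the non-maximal primes of $\wh R$.

\begin{proposition}\label{pr:local}
If $R$ is local and $\bQ(A)$ is Hom-finite, then $\bG(A)=\bQ(A)$.
\end{proposition}

\begin{proof}
Let $\fm=(x_1,\dots,x_c)$ be the maximal ideal. By Lemma~\ref{le:bc} and induction on $\dim R$, we may assume $\bG(A_\fp)=\bQ(A_\fp)$ for all $\fp\ne\fm$. Fix $M\in\bQ(A)$, and denote base change to the completion $\wh R$ by a hat. The simple $\wh A$-modules are the simple $A$-modules, so Lemma~\ref{le:complete} applies to $\wh M$. It gives an exact triangle
\[
G\xrightarrow{\ \eta\ }\wh M\lra Z\lra
\]
in $\bQ(\wh A)$ such that $\Hom^*(Z,Y)=0$ whenever $Y$ has cohomology of finite length. For any $Y$, let $Y_j$ be its tensor product with the Koszul complex on $x_1,\dots,x_j$. Then $\Hom^*(Z,Y_c)=0$. In particular $Z_c=0$ in $\bQ(\wh A)$, because $Z_c$ is in $\Thick(Z)$.

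\begin{claim}
$\Hom^*(Z,\wh N)=0$ for all $N\in\bQ(A)$.

\smallskip

By Lemmas~\ref{le:theta} and \ref{le:bc}, each $\Hom^*(Z,\wh N_j)$ is degreewise finitely generated over $\wh R$. If it vanishes, then $x_j$ acts bijectively on $\Hom^*(Z,\wh N_{j-1})$, which then vanishes by Nakayama's lemma. Now descend from $j=c$.
\end{claim}

\begin{claim}
$\Hom^*(\wh M,Z)_\fq=0$ for each non-maximal prime $\fq$ of $\wh R$.

\smallskip

The prime $\fp=\fq\cap R$ is not $\fm$, so $M_\fp$ is a retract of some $H\in\Gproj A_\fp$. Choose $N\in\Db A$ with $N_\fp\cong\nu H$, and let $H'$ be the base change of $H$ along $R_\fp\to\wh R_\fq$. Then $\wh M_\fq$ is a retract of $H'$, and $\nu H'\cong\wh N_\fq$. The first claim and Lemma~\ref{le:bc} give $\Hom_\K^*(\bt Z_\fq,\bt\nu H')=0$ over $\wh A_\fq$. Since $\bt Z_\fq$ is compact, $\Hom_\K^*(\bt Z_\fq,-)$ vanishes on $\Loc(\bt\nu H')$. By Proposition~\ref{pr:lift} and \eqref{eq:lg}, this subcategory contains the Matlis lift of $\bt H'$ at the maximal ideal of $\wh R_\fq$. Therefore $\Hom^*(H',Z_\fq)=0$, and the claim follows from Lemma~\ref{le:bc}.
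\end{claim}

Consequently all the modules $\Hom^*(\wh M,Z_j)$ are $\fm$-power torsion. They vanish for $j=c$, and $x_j$ cannot act bijectively on a nonzero torsion module. Descending induction gives $\Hom^*(\wh M,Z)=0$. Thus $\eta$ is a split epimorphism, and $M$ is in $\bG(A)$ by Proposition~\ref{pr:descent}.
\end{proof}

\subsection*{Spreading out}
Being G-projective amounts to infinitely many vanishing conditions, so there is no evident reason for it to extend from a prime to a neighbourhood. We replace these conditions by finitely many.

For $U\in\bQ(A)$ let $\cE(U)$ be the class of retracts of iterated extensions of copies of $U$; shifts are not allowed. This class is closed under extensions and retracts. It is a thick subcategory precisely when it contains $\Sigma U$ and $\Sigma^{-1}U$.

\begin{lemma}\label{le:good}
Every object of $\bQ(A)$ lies in a thick subcategory of the form $\cE(U)$.
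\end{lemma}

\begin{proof}
Call such objects \emph{good}. If $\cE(U)$ and $\cE(V)$ are thick, then so is $\cE(U\oplus V)$; hence the good objects form a thick subcategory. Suppose that some $M\in\mod A$ is not good, and choose it so that its annihilator $\fp$ in $R$ is maximal. The sequences $0\to aM\to M\to M/aM\to0$ for $a\in R$ show that $\fp$ is prime. A finitely generated module that is supported in $V(\fp)$ and vanishes at $\fp$ is good, by its $\fp$-adic filtration.

Choose $L_1,\dots,L_t\in\mod A/\fp A$ that localise to the simple $A_\fp$-modules, and let $L$ be their direct sum.

\begin{claim}
Suppose $Y\in\Db A$ has cohomology supported in $V(\fp)$, and $H^n(Y)_\fp=0$ for $n\notin[a,b]$. Then $Y$ is in $\cE(B\oplus\bigoplus_{n=a}^b\Sigma^{-n}L)$ for some good object $B$.

\smallskip

Truncation reduces this to the case of a module $Y$ and $a=b=0$. If $Y_\fp\ne0$, there is a map $L_i\to Y$ that is injective at $\fp$. Its kernel is good, and its cokernel has smaller length at $\fp$. So the claim follows by induction on that length.
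\end{claim}

Let $K$ be the Koszul complex on $c$ generators of $\fp$. For large $n$ there is a morphism $K\otimes_RA^n\to L$ that is surjective on $H^0$. Its fibre has cohomology in degrees $[-c,0]$, and is isomorphic to $\Sigma^{-1}L$ in $\bQ(A)$.

Dually, $W=\Sigma^{h(\fp)}(K\otimes_RA^n)^\dagger$ is in $\Thick(\omega)$, and $W_\fp$ is quasi-isomorphic to $\Hom_R(K\otimes_RA^n,I(\fp))$. The latter lives in degrees $[0,c]$, and its $H^0$ is an injective cogenerator over $A_\fp/\fp A_\fp$. Clearing denominators, we obtain for large $n$ a morphism $L\to W$ that is injective on $H^0$ at $\fp$. Its cone is isomorphic to $\Sigma L$ in $\bQ(A)$, and at $\fp$ it has cohomology in degrees $[0,c]$.

Apply the claim to this fibre and this cone, with a common $B$, enlarged so that $\cE(B)$ is thick. For $U=B\oplus\bigoplus_{i=0}^c\Sigma^iL$ we find that $\cE(U)$ contains $\Sigma^{-1}L$ and $\Sigma^{c+1}L$, so it is thick. Thus $L$ is good. By the claim $M$ is good, which is a contradiction.
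\end{proof}

For $U\in\mod A$ let $\cF(U)$ be the class of direct summands of modules having a finite filtration with factors $U$ or $A$. It is closed under extensions.

\begin{lemma}\label{le:cert}
Suppose that $\Ext^1_A(U,A)=0$ and that there are exact sequences
\[
0\to U_1\to P_1\to U\to0\qquad\text{and}\qquad0\to U\to P_2\to U_2\to0
\]
in $\mod A$ with $P_i$ projective and $U_i\in\cF(U)$. Then $U$ is G-projective.
\end{lemma}

\begin{proof}
The functor $\Ext^1_A(-,A)$ vanishes on $\cF(U)$. So the horseshoe construction gives sequences of both kinds for every module filtered by $U$ and $A$. They exist also for a direct summand of such a module: composing with the projection or the inclusion changes the kernel or cokernel by an extension with the complementary summand. Splicing gives an acyclic complex $P$ of finitely generated projectives whose cycles include $U$ and all lie in $\cF(U)$. Then $P^*$ is acyclic too.
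\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix $M\in\bQ(A)$ and a maximal ideal $\fm$. By Lemma~\ref{le:bc} and Proposition~\ref{pr:local} one has $\bG(A_\fm)=\bQ(A_\fm)$. By Lemma~\ref{le:good}, the object $M_\fm$ is in a thick subcategory $\cE(U)$ of $\bQ(A_\fm)$. The object $U\oplus\Sigma U$ is the cone of an idempotent endomorphism of an object of $\uGproj A_\fm$. Replacing $U$ by it, we may assume $U\in\Gproj A_\fm$.

Since $\uGproj A_\fm$ is a full triangulated subcategory of $\bQ(A_\fm)$, each iterated extension of copies of $U$ is isomorphic to a module filtered by copies of $U$. The syzygy and the cosyzygy of $U$ in $\Gproj A_\fm$ are stably retracts of such modules, so they are in $\cF(U)$. Thus $U$ satisfies the hypotheses of Lemma~\ref{le:cert}.

These hypotheses involve finitely many modules and maps, and the vanishing of one finitely generated Ext module. They therefore hold for an $A_f$-module $\widetilde U$ that localises to $U$, for some $f\notin\fm$. So $\widetilde U$ is G-projective. By Lemma~\ref{le:bc}, after replacing $f$ by a multiple outside $\fm$ we have $M_f\in\Thick(\widetilde U)\subseteq\bG(A_f)$.

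As $\fm$ varies, finitely many of these elements $f$ generate the unit ideal. It remains to apply Proposition~\ref{pr:descent} to the map from $R$ to the product of the rings $R_f$.
\end{proof}

\section{Local duality for Gorenstein projective modules}\label{se:GP}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Set $\cT=\Ktac(\Inj A)$. Let $\Phi\colon\uGProj A\to\cT$ be the $R$-linear equivalence from Proposition~\ref{pr:equiv}; it takes a module with complete resolution $P$ to $\omega\otimes_AP$. Condition (2) thus says that $\bQ(A)$ is Hom-finite, while (3) says that $\bG(A)=\bQ(A)$.

Each of (1) and (2) implies that $\bQ(A)$ is locally Hom-finite; for (1) use Proposition~\ref{pr:necessary}. So each implies (3), by Theorem~\ref{thm:gen}. The implication (3)$\Rightarrow$(2) follows from Lemma~\ref{le:theta}.

\smallskip

(2)$\Rightarrow$(1) By the duality $(-)^\dagger$, the category $\bQ(\Aop)$ is also Hom-finite. Apply Theorem~\ref{thm:gen} to both $A$ and $\Aop$. Each compact object of $\cT$ is then a retract of $\bt G$ for some $G\in\Gproj A$, and also a retract of $\bt\nu G$ for some such $G$.

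As $\Sigma\Phi G\cong\bt\nu G$ by Proposition~\ref{pr:lift}, the second statement shows that $\uGProj A$ is compactly generated by $\Gproj A$. The exact functor $\bt\colon\uGProj A\to\cT$ preserves direct sums. It is fully faithful on $\uGproj A$ by Lemma~\ref{le:theta}, and by the first statement it takes these objects to a set of compact generators. Hence it is an equivalence. Define the auto-equivalence $S$ by $\bt S\cong\Sigma\Phi$. Transporting Proposition~\ref{pr:lift} along $\bt$ gives a natural isomorphism
\[
T_\fp(M)\cong\Sigma^{h(\fp)-1}\gam_\fp S(M)\qquad\text{for }M\in\uGproj A\,.
\]
This is the formula in the theorem. It extends to retracts, and so proves (1).

\smallskip

For the remaining implications, recall that the G-injective modules are the cycles of complexes $X\in\cT$. For any module $N$ and $n\ge1$ one has $\Ext^n_A(N,Z^0X)\cong\Hom_\K(\bt N,\Sigma^nX)$. Therefore
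\begin{equation}\label{eq:perp}
{}^\perp(\GInj A)=\{N\mid\bt N=0\}\,.
\end{equation}

(2)$\Rightarrow$(4) A module $N$ is in $(\GProj A)^\perp$ if and only if $\Hom_A(P,N)$ is acyclic for all $P\in\Ktac(\Prj A)$. We have seen that this category is generated by complete resolutions of finitely generated modules $G$, so it suffices to test those. By Lemma~\ref{le:theta} the condition becomes $\Hom^*_\K(\bt G,\bt N)=0$ for all $G\in\Gproj A$. As the objects $\bt G$ generate $\cT$, it is equivalent to $\bt N=0$.

\smallskip

(4)$\Rightarrow$(2) It suffices to prove that $\Lambda=\Hom_{\bQ(A)}(M,N)$ is finitely generated for $M\in\Db A$ and $N\in\mod A$. For any $X\in\cT$, the complex $X^{\ge0}$ resolves $Z^0X$ and $X^{\le-1}$ is in $\Loc(\Inj A)$. So $Z^0X\to X$ induces an isomorphism $\bt Z^0X\cong X$.

Take $X=\bt N$, and let $I$ be an injective hull of $N$. The monomorphism $N\to Z^0X\oplus I$ is inverted by $\bt$, so its cokernel $W$ satisfies $\bt W=0$. By (4) the class \eqref{eq:perp} is closed under products, so $\bt(W^\Lambda)=0$. It follows that $N^\Lambda\to X^\Lambda$ induces an isomorphism $\bt(N^\Lambda)\cong X^\Lambda$.

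Consider the tautological morphism $\bi M\to X^\Lambda$. The cone of $\bi(N^\Lambda)\to X^\Lambda$ is in the kernel of $\bt$, so the induced map from $\bi M$ to that cone factors through $\Thick(\bi A\oplus\omega)$. The tautological morphism is thus represented by a fraction $M\leftarrow M_1\to N^\Lambda$, where $M_1\to M$ is a morphism in $\Db A$ that is invertible in $\bQ(A)$. The map $M_1\to N^\Lambda$ factors through a finitely generated submodule $N_0$. We obtain a morphism $M\to N_0$ in $\bQ(A)$ that induces a surjection $\Hom_A(N_0,N)\to\Lambda$. Hence $\Lambda$ is finitely generated.

\smallskip

It remains to explain the description of $S$, assuming (1)--(4). For a bounded complex $N$, let $\gp(N)$ be the object of $\uGProj A$ with $\bt\gp(N)\cong\bt N$. Then $S(M)\cong\gp(\omega\lotimes_AM)$ for $M\in\Gproj A$, by Proposition~\ref{pr:lift}. For modules $N$ this is the usual G-projective approximation: if $G\to N$ is surjective, with $G\in\GProj A$ and kernel in $(\GProj A)^\perp$, then $\bt G\cong\bt N$ by (4) and \eqref{eq:perp}.
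\end{proof}

\section{Local duality for acyclic complexes of injectives}\label{se:ac}

This section contains the proof of Theorem~\ref{thm:B}, so we assume in addition that $R$ is quasi-excellent of finite Krull dimension. In particular $D$ is bounded. By \cite[Corollary~5.4]{Kr}, the category $\Kac A$ is compactly generated, and its compact objects form the idempotent completion of $\Dsg(A)=\Db A/\Thick(A)$.

\subsection*{Uniform generation}
For an object $V$ of a triangulated category, let $[V]_r$ be the class of retracts of iterated extensions of $r$ objects, each a finite direct sum of copies of $V$. Again shifts are not allowed.

We use the following theorem of Dey, Lank, and Takahashi~\cite{DLT}. If $Z$ is a quasi-excellent ring of finite Krull dimension, then $\mod Z$ has a strong generator: there are $G\in\mod Z$ and integers $n,r\ge1$ such that each $n$th syzygy in $\mod Z$ is a summand of a module having a filtration of length $r$ whose factors are summands of finite sums of copies of $G$. If $Z$ is a domain, some $g\ne0$ annihilates $\Ext^1_Z(G,-)$, and then $g^r$ annihilates $\Ext_Z^{n+1}(-,-)$ on $\mod Z$. The passage to algebras follows the method of \cite{IT}.

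\begin{lemma}\label{le:uniform}
There are $V\in\Db A$ and $r\ge1$ with $\mod A\subseteq[V]_r$.
\end{lemma}

\begin{proof}
By noetherian induction we may assume this for all proper quotients of $A$. If $\mathfrak a\mathfrak b=0$ for nonzero ideals $\mathfrak a,\mathfrak b$, then each module is an extension of modules over $A/\mathfrak a$ and $A/\mathfrak b$, and we are done. So let $A$ be prime. Its centre $Z$ is a domain that is finite over $R$, and $A$ is torsion-free over $Z$. Over the fraction field of $Z$ the algebra $A$ is central simple, hence separable. Clearing denominators gives $\sum u_i\otimes v_i\in A\otimes_ZA$ such that $z=\sum u_iv_i$ is a nonzero element of $Z$, and $\sum xu_i\otimes v_i=\sum u_i\otimes v_ix$ for all $x\in A$.

Choose $n\ge1$ and a nonzero $a\in Z$ that annihilates $\Ext_Z^{n+1}(-,-)$ and $\Ext_Z^{\ge1}(A,-)$ on $\mod Z$. Let $M\in\mod A$, set $N=\Omega_A^nM$, and let $\pi\colon P\to N$ be a surjection from a finitely generated free $A$-module. By dimension shifting $a^{n+1}$ annihilates $\Ext^1_Z(N,-)$, so there is a $Z$-linear map $s\colon N\to P$ with $\pi s=a^{n+1}$. The map $\sigma(x)=\sum u_is(v_ix)$ is $A$-linear, and $\pi\sigma$ is multiplication by $c=za^{n+1}$. As $c$ is regular on $N$, the kernel of $P\to N/cN$ is $\operatorname{Ker}\pi\oplus\sigma(N)$, and $\sigma(N)\cong N$.

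So $N$ is a retract of an extension of $P$ and $\Sigma^{-1}(N/cN)$. In turn $M$ is an iterated extension of $\Sigma^nN$ and free modules placed in degrees $0,\dots,-n+1$. Since $n$ and $c$ do not depend on $M$, the assertion for $A$ follows from that for $A/cA$.
\end{proof}

\begin{lemma}\label{le:stable}
Suppose $\Dsg(A)$ is locally Hom-finite. Then it is Hom-finite. Moreover, there is an integer $m$ such that $\Omega^m\phi=0$ in $\umod A$ for every map $\phi$ in $\mod A$ that vanishes in $\Dsg(A)$.
\end{lemma}

\begin{proof}
Represent objects of $\Db A$ by bounded above complexes of finitely generated projectives, and set $E_n(M,N)=\Hom_{\Db A}(M,N^{\le-n})$. These modules form a direct system. Its colimit is $\Hom_{\Dsg(A)}(M,N)$, because any morphism from a perfect complex to $N$ factors through some $N^{\ge-n}$. For modules $M,N$ one has $E_n(M,N)=\Ext^n_A(M,\Omega^nN)$.

Call a direct system $(H_n)$ with colimit $H$ \emph{essentially constant} if $H_n\to H$ is surjective for large $n$, and the kernel of each $H_n\to H$ maps to zero in some $H_m$. This says that the map to the constant system $H$ is invertible modulo the Serre subcategory of systems in which each term maps to zero in a later one. So the five lemma applies to this property.

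\begin{claim}
Let $R'$ be $R$ or some $R_\fm$, and suppose the modules of morphisms in $\Dsg(A)$ become finitely generated over $R'$. For any families $(M_\lambda)$ and $(N_\lambda)$ in $\mod A$, indexed by the same set, the system $R'\otimes_R\prod_\lambda E_n(M_\lambda,N_\lambda)$ is essentially constant.

\smallskip

Consider, more generally, pairs of families in $\Db A$ for which this holds after any shift of either family. The condition defines a thick subcategory of families in each variable. This is clear in the first variable. For the second, note that brutal truncation preserves degreewise split exact sequences, and that homotopic maps induce the same map from $E_n$ to $E_{n+1}$. By Lemma~\ref{le:uniform} we may thus assume $M_\lambda=\Sigma^iV^{a_\lambda}$ and $N_\lambda=\Sigma^jV^{b_\lambda}$. The system is then the tensor product of $R'\otimes_RE_n(\Sigma^iV,\Sigma^jV)$ with a product of copies of $R$. The first factor is a system of noetherian $R'$-modules with finitely generated colimit, so it is essentially constant. The second factor is flat. This proves the claim.
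\end{claim}

Take families in which every pair of modules occurs, up to isomorphism, at least as often as the cardinality of $\bigoplus_nE_n(M,N)$. With $R'=R_\fm$, choose $n\ge1$ such that the $n$th term of the system maps onto the colimit. Apply this to an element of $\prod_\lambda E_{n+1}(M_\lambda,N_\lambda)$ whose components exhaust each $E_{n+1}(M,N)$. We get an $f\notin\fm$ such that
\[
f\cdot\operatorname{Im}E_{n+1}(M,N)\subseteq\operatorname{Im}E_n(M,N)\quad\text{in }\Hom_{\Dsg(A)}(M,N)
\]
for all modules $M,N$. Since $E_{k+1}(M,N)\cong E_k(\Omega M,\Omega N)$ for $k\ge1$, the same inclusion holds for all larger $n$. Thus $\Hom_{\Dsg(A)}(M,N)_f$ is a quotient of $E_n(M,N)_f$. Finitely many such $f$ generate the unit ideal, so $\Hom_{\Dsg(A)}(M,N)$ is finitely generated. Any two objects of $\Dsg(A)$ become modules after a common shift, so $\Dsg(A)$ is Hom-finite.

Now the claim applies with $R'=R$. Hence there is an $n$ such that the $n$th term of the system $H_k=\prod_\lambda E_k(M_\lambda,N_\lambda)$ maps onto its colimit $H$. The natural map $H\to\prod_\lambda\Hom_{\Dsg(A)}(M_\lambda,N_\lambda)$ is bijective: by the reduction in the claim it suffices to check this for $M_\lambda=\Sigma^iV^{a_\lambda}$ and $N_\lambda=\Sigma^jV^{b_\lambda}$, where it holds because tensoring with a finitely generated $R$-module preserves products. So the element of $H_0$ that lists all maps $\phi$ vanishing in $\Dsg(A)$ is zero in some $H_m$. Since $\phi$ vanishes in $\Ext^m_A(M,\Omega^mN)$, the map $\Omega^m\phi$ factors through a projective module.
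\end{proof}

The next lemma is where the opposite algebra enters. The use of the unit of adjunction is as in G\'elinas' work on delooping~\cite{Ge}.

\begin{lemma}\label{le:deloop}
If $\Dsg(\Aop)$ is Hom-finite, then each object of $\Dsg(A)$ is a retract of a module.
\end{lemma}

\begin{proof}
Let $m$ be given by Lemma~\ref{le:stable} for $\Aop$. On $\umod A$ the functor $\Omega^k$ has the left adjoint $\Tr\Omega^k\Tr$, where $\Tr$ is the transpose; see \cite{AR}. Let $\eta_k$ be the unit. For a map $\psi$ one has $\eta_k\psi=0$ if and only if $\Omega^k\Tr\psi=0$. In that case $\Tr\psi$ vanishes in $\Dsg(\Aop)$, and therefore $\eta_m\psi=0$.

Let $M\in\mod A$ and $N=\Omega^mM$. The unit $\eta_m$ is a split monomorphism on $N$. For $k\ge m$ make $\eta_k\colon N\to\Omega^kL$ surjective by adding a free summand, where $L=\Tr\Omega^k\Tr N$, and let $\psi$ be the map from the kernel to $N$. Then $\eta_k\psi=0$, so $\eta_m\psi=0$, and so $\psi=0$ in $\umod A$. Hence $N$ is a retract of $\Omega^kL$ in $\Dsg(A)$; that is, $\Sigma^{k-m}M$ is a retract of $L$. Every object has this form for some $M$ and $k$.
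\end{proof}

\subsection*{Representability}
We need a version without shifts of the theorem of Bondal and Van den Bergh~\cite{BV}.

\begin{lemma}\label{le:rep}
Let $\mathcal C$ be an idempotent complete, Hom-finite, $R$-linear triangulated category with $\mathcal C=[V]_r$ for some $V$ and $r$. Every $R$-linear cohomological functor from $\mathcal C$ to $\mod R$, of either variance, is representable.
\end{lemma}

\begin{proof}
The hypothesis is self-dual, so let $H$ be contravariant. For $\xi\in H(Y)$ and $f\colon X\to Y$ write $\xi f$ for $H(f)(\xi)$. Choose $Y_1=V^a$ and $\xi_1\in H(Y_1)$ such that $\Hom(V,Y_1)\to H(V)$ is onto. Given $(Y_{j-1},\xi_{j-1})$, let $Y_j$ be the cone of a map $\Sigma^{-1}V^b\to Y_{j-1}$ whose components generate the kernel of $\Hom(\Sigma^{-1}V,Y_{j-1})\to H(\Sigma^{-1}V)$. Extend $\xi_{j-1}$ to $\xi_j\in H(Y_j)$.

We show by induction that $\Hom(X,Y_j)\to H(X)$ is onto for $X\in[V]_j$. It suffices to treat the middle term of a triangle $X'\to X\to V^n\to$ with $X'\in[V]_{j-1}$. The restriction of $\alpha\in H(X)$ to $X'$ is $\xi_{j-1}f$ for some $f$. The composite $\Sigma^{-1}V^n\to X'\to Y_{j-1}\to Y_j$ is zero by construction, so $X'\to Y_j$ extends to $g\colon X\to Y_j$. Then $\alpha-\xi_jg$ comes from $H(V^n)$, so it too is in the image.

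Thus $\xi=\xi_r$ gives an epimorphism $\Hom(-,Y)\to H$, where $Y=Y_r$. Suppose $f\colon X\to Y$ satisfies $\xi f=0$. Then $\xi$ extends to the cone of $f$, and this extension lifts to a map into $Y$. So there is an $e_f\in\End(Y)$ with $\xi e_f=\xi$ and $e_ff=0$. Let $J$ be the kernel of $\End(Y)\to H(Y)$, and let $e=e_\phi$, where the components of $\phi\colon Y^n\to Y$ generate $J$. Then $eJ=0$ and $1-e\in J$, so $e$ is idempotent. For any $f$ with $\xi f=0$ one has $ef=e(1-e_f)f=0$. Hence the image of $e$ represents $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (1)$\Rightarrow$(2) follows from Proposition~\ref{pr:necessary} and Lemma~\ref{le:stable}.

Assume (2). By symmetry it suffices to treat $A$. The category $\mathcal C=\Kac A^{\mathrm c}$ satisfies the hypotheses of Lemma~\ref{le:rep}, by Lemmas~\ref{le:uniform} and \ref{le:deloop}. For $X,Y\in\mathcal C$ the complex $\Hom_A(X,Y)$ has finitely generated cohomology in each degree. Since $D$ is bounded, $(-)^\dagger$ is a duality on such complexes \cite[V.2]{Ha}. So the functor $Y\mapsto H^0(\Hom_A(X,Y)^\dagger)$ is represented by an object $FX\in\mathcal C$. The universal element is a chain map $t_X\colon\Hom_A(X,FX)\to D$. Composition followed by $t_X$ gives maps
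\[
\Hom_A(Y,FX)\lra\Hom_A(X,Y)^\dagger\quad\text{and}\quad\Hom_A(X,Y)\lra\Hom_A(Y,FX)^\dagger
\]
for $Y\in\mathcal C$. The first is a quasi-isomorphism by construction, and the second by biduality. The functor $F$ is $R$-linear and exact, being induced by the dg bimodule $\Hom_A(X,Y)^\dagger$.

The map $\Hom_{\mathcal C}(X,Y)\to\Hom_{\mathcal C}(FX,FY)\cong H^0(\Hom_A(Y,FX)^\dagger)$ is induced by the second quasi-isomorphism, so $F$ is fully faithful. For $Z\in\mathcal C$, the covariant functor $Y\mapsto H^0(\Hom_A(Y,Z)^\dagger)$ is represented by some $X$. Biduality then gives $Z\cong FX$. Thus $F$ is an equivalence.

Fix $\fp$, set $h=h(\fp)$, and let $C$ be the stable Koszul complex on generators of $\fp$, localised at $\fp$. Then $\gam_\fp Z\cong C\otimes_RZ$ for $Z\in\Kac A$, by \cite[Example~7.3]{IK}. For compact $Y$ the map $C\otimes_R\Hom_A(Y,Z)\to\Hom_A(Y,C\otimes_RZ)$ is a quasi-isomorphism, as $\Hom_\K(Y,-)$ commutes with localisation. So $C\otimes t_X$ yields a map
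\[
\Hom_\K(X,\Sigma^h\gam_\fp FX)\lra H^h(C\otimes_RD)\cong I(\fp)\,.
\]
It corresponds to a morphism $\Sigma^h\gam_\fp FX\to T_\fp X$, natural in $X$. For $Y\in\mathcal C$ and $E=\Hom_A(X,Y)$, the functor $\Hom_\K(Y,-)$ takes this morphism to the canonical map
\[
H^h(C\otimes_RE^\dagger)\lra H^h\Hom_R(E,C\otimes_RD)\cong\Hom_R(H^0E,I(\fp))\,.
\]
This is bijective, because $E$ has degreewise finitely generated cohomology and $D$ is a bounded complex of injectives. As $\mathcal C$ generates $\Kac A$, we conclude that $\Sigma^h\gam_\fp FX\cong T_\fp X$.
\end{proof}

\section{Examples}

We first show that both theorems reach beyond Gorenstein algebras, in every Krull dimension.

\begin{example}\label{ex:Nak}
Let $k$ be a field, and $\Pi$ the quotient of the path algebra of an oriented cycle on three vertices whose indecomposable projectives have lengths $5,6,6$; such Nakayama algebras are studied in \cite{CY}. The indecomposable injective of length five has infinite projective dimension. One of the uniserial modules of length three, say $G$, is G-projective and not projective. Having finite representation type, $\Pi$ is virtually Gorenstein, and so its self-injective dimension is infinite on both sides; see \cite[\S2]{BK}. Syzygies of uniserial modules are uniserial, so $\Dsg(\Pi)$ and $\Dsg(\Pi^{\mathrm{op}})$ are Hom-finite.

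Set $R=k[t_1,\dots,t_n]$ and $A=R\otimes_k\Pi$. Each module in $\mod A$ is filtered by modules over the regular ring $R\otimes_k(\Pi/\operatorname{rad}\Pi)$. So $\Db A$ is generated by the modules induced from $\Pi$, and likewise for $\Aop$. It follows that $A$ inherits from $\Pi$ condition (3) of Theorem~\ref{thm:A} and condition (2) of Theorem~\ref{thm:B}. Thus $\uGProj A$ and $\Kac A$ satisfy local duality, although each $A_\fp$ has infinite self-injective dimension on both sides. The stable endomorphisms of $R\otimes_kG$ form a nonzero free $R$-module, so both categories are supported on all of $\Spec R$.
\end{example}

\subsection*{The dualising complex is needed}
An Iwanaga-Gorenstein finite algebra $A$ is virtually Gorenstein, and there is an equivalence $\uGProj A\simeq\Kac A$ under which compact objects are retracts of finitely generated modules; see \cite{Bu} and \cite[\S7]{Kr}. So $A$ satisfies the finiteness conditions in both theorems.

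\begin{theorem}\label{thm:C}
There is an Iwanaga-Gorenstein ring $A$, finite over a noetherian local centre of dimension two, with the following property. For every commutative noetherian ring $R$ over which $A$ is a finite algebra, the $R$-linear category $\uGProj A\simeq\Kac A$ fails to satisfy local duality.
\end{theorem}

\begin{proof}
Nagata \cite[Appendix~A1, Example~2]{Na} constructs a regular domain $B$, containing a field $k$, with exactly two maximal ideals $\fn_1,\fn_2$, where $\fn_i$ has height $i$ and residue field $k$. Set $J=\fn_1\cap\fn_2$ and
\[
\Delta=\begin{pmatrix}B&B/J\\0&k\end{pmatrix},\qquad\Pi=k[x,y]/(x^2,y^2)\,,\qquad A=\Delta\otimes_k\Pi\,.
\]
The centre of $\Delta$ is the local ring $Z=k+J$. As $B$ is finite over $Z$, the ring $Z$ is noetherian of dimension two, by the Eakin-Nagata theorem. The centre of $A$ is the local ring $Z\otimes_k\Pi$. The triangular ring $\Delta$ has finite global dimension and $\Pi$ is self-injective, so $A$ is Iwanaga-Gorenstein.

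Let $M$ be the first column of $\Delta$, with $x,y$ acting as zero. It is an $A$-$B$-bimodule that is free of rank one over $B$. Tensoring it with a complete resolution of $k$ over $\Pi$ shows that $M$ is G-projective, and that
\[
\tExt^n_A(M,M)\cong B\otimes_k\tExt^n_\Pi(k,k)\cong B^{n+1}\qquad\text{for }n\ge0\,.
\]

Let $A$ be finite over $R$, and let $\fm$ be the contraction to $R$ of the maximal ideal of the centre. The induced map $R\to B$ is finite, and the primes over $\fm$ are $\fn_1$ and $\fn_2$. Hence $\Hom_R(B,I(\fm))\cong E_1\oplus E_2$, where $E_i$ is the injective hull of $B/\fn_i$.

If local duality holds, then $T_\fm M\cong\gam_\fm X$ for a compact object $X\in\Kac A$. The complex $Y=\Hom_A(M,X)$ consists of injective $B$-modules, and its cohomology is degreewise finitely generated. Its $J$-power torsion subcomplex is $\Hom_A(M,\gam_\fm X)$. So for $n\ge0$ the local cohomology of $Y$ is given, as a $B$-module, by
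\[
H^{-n}_J(Y)\cong\Hom_R(\tExt^n_A(M,M),I(\fm))\cong(E_1\oplus E_2)^{n+1}\,.
\]
Grothendieck's local duality over the regular local ring $B_{\fn_i}$, which has dimension $i$, shows that $\Ext_B^{i+n}(Y,B)_{\fn_i}$ is free of rank $n+1$. Thus the finitely generated module $\Ext^2_B(Y,B)$ is free of rank two at $\fn_1$ and of rank one at $\fn_2$. This is impossible, since $B$ is a domain.
\end{proof}

\end{document}
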